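\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\hT}{\widehat\Theta}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\rep}[1]{\mathbf{#1}}
\begin{document}

\title{The complete $Osp(3\vert4)$ spectrum of M-theory on $AdS_4\times X^7$ for every tri-sasakian manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the complete Kaluza--Klein spectrum of $D=11$ supergravity on $AdS_4\times X^7$, in $Osp(3\vert4)$ multiplets, for an arbitrary compact tri-sasakian manifold $X^7$. No homogeneity is assumed. Each non-constant scalar harmonic produces three multiplets, with energies and shortening given by a universal rule. The only other multiplets form a finite tower of short vector multiplets, beginning with the Betti multiplets. We show that this tower can also be read off from the scalar harmonics. Thus the spin-two spectrum, with its isospins, determines the entire spectrum and the Betti number $b_2(X^7)$. We recover the known spectrum of $N^{0,1,0}$ and give all short multiplets in closed form for the toric family, which contains every $b_2\ge1$.
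\end{abstract}

\section{Introduction}

The $AdS/CFT$ correspondence \cite{malda} identifies the Kaluza--Klein modes of a vacuum $AdS_4\times X^7$ with the single-trace operators of a three-dimensional conformal theory. The formulae that reduce the masses to eigenvalues of operators on $X^7$ date from the eighties \cite{univer,dnp}. Complete spectra have since been obtained by harmonic analysis on cosets, as in \cite{m111,q111,kn}, and by exceptional field theory, as in \cite{ms,dms}. Both methods exploit a transitive group or a generalized parallelization.

For $\cN=3$ the benchmark is the work of Fr\'e, Gualtieri and Termonia \cite{fgt}. Using the eigenvalues found in \cite{termonia}, they obtained all $Osp(3\vert4)$ multiplets on the coset $N^{0,1,0}$. This is one member of a large class. Every tri-sasakian $7$--manifold gives an $\cN\ge3$ vacuum, there are inhomogeneous examples with arbitrary $b_2\geq 1$ \cite{bgmr}, and many have Chern--Simons quiver duals \cite{jt}. Conversely, Conti \cite{conti} has recently shown that every warped $AdS_4$ solution of $D=11$ supergravity with $\cN\ge3$ is a Freund--Rubin solution on a tri-sasakian space.

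For a general member of the class, the published results known to us concern parts of the spectrum:
{\sl a)} the shadow relations between multiplets, and in particular a universal gravitino multiplet with $E_0=3$ \cite{shadow};
{\sl b)} the finitely many modes of the consistent truncation of \cite{ck};
{\sl c)} the short $\cN=2$ multiplets, which Eager and Schmude \cite{es} express through Kohn--Rossi cohomology on any Sasaki--Einstein $7$--manifold. They also construct long multiplets, starting from eigenfunctions, eigen-one-forms and eigen-two-forms as separate inputs.

Here we obtain three results.
\begin{enumerate}
\item The full list of long, short and massless multiplets, with multiplicities, for every compact tri-sasakian $X^7$ (Theorem \ref{main}). Its inputs are the scalar harmonics and finitely many cohomological integers $\beta_J$.
\item A formula for the $\beta_J$ in terms of the scalar harmonics (Theorem \ref{hear}).
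\item Closed expressions for all short multiplicities when $X^7$ is toric (Theorem \ref{toric}).
\end{enumerate}
By \cite{conti}, the first two results cover all $\cN\ge3$ $AdS_4$ vacua of $D=11$ supergravity with smooth compact internal space. We leave aside the round $S^7$, whose spectrum is classical.

Our tool is an Euler characteristic identity for harmonic forms on the hyperk\"ahler cone. That special holonomy ties higher-spin spectra to the scalar one goes back to Hawking and Pope \cite{hp}. Dolbeault Euler characteristics of hyperk\"ahler cones occur as indices in superconformal mechanics \cite{bd}. Eigenvalue bounds and gaps for functions on tri-sasakian manifolds were studied by Nagy and Semmelmann \cite{ns}, and we claim no novelty for the scalar bounds used below.

\section{$Osp(3\vert4)$ multiplets}

Following \cite{fgt}, $SD(s_{\max},E_0,J)$ denotes the unitary irreducible representation with maximal spin $s_{\max}$ whose Clifford vacuum has energy $E_0$ and isospin $J$. We allow $J\in\frac12\mathbb Z_{\ge0}$. Apart from the trivial representation and the singleton, which are not bulk modes, those with $s_{\max}\le2$ are \cite{fgt,cdi}:
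\begin{itemize}
\item \emph{graviton multiplets} $SD(2,E_0,J)$, long for $E_0>J+\frac32$ and short for $E_0=J+\frac32$;
\item \emph{gravitino multiplets} $SD(\frac32,E_0,J)$, long for $E_0>J+1$ and short for $E_0=J+1$;
\item \emph{vector multiplets} $SD(1,J,J)$ with $J\ge1$, always short.
\end{itemize}
We record a field of energy $E$ and isospin $J$ as $t^{2E}\chi_J$, where
\[
\chi_J=\frac{w^{2J+1}-w^{-2J-1}}{w-w^{-1}},\qquad \chi\equiv\chi_1 .
\]
The same formula defines $\chi_J$ for $J<0$, so that $\chi_{-1/2}=0$ and $\chi_{-1}=-1$. Then $\chi\chi_J=\chi_{J+1}+\chi_J+\chi_{J-1}$ for all $J$. We abbreviate
\[
\rho_J=\chi_J+\chi_{J-1},\qquad \tau_J=\chi_{J-1}+\delta_{J0}.
\]
Table \ref{tab} gives the fields of spin $\ge1$ in each multiplet \cite{fgt,cdi}. Every multiplet has a single top component, which fixes $E_0$ and $J$. A sum of multiplets is therefore determined by its fields of spin $2$, $\frac32$ and $1$.

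\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
multiplet & spin $2$ & spin $3/2$ & spin $1$\\ \hline
long graviton & $t^3\chi_J$ & $(t^2+t^4)\chi\chi_J$ & $(t+t^3\chi+t^5)\chi\chi_J$\\
short graviton & $t^3\chi_J$ & $t^2\chi\chi_J+t^4\rho_J$ & $t\chi\chi_J+t^3\chi\rho_J+t^5\tau_J$\\
long gravitino & & $t^3\chi_J$ & $(t^2+t^4)\chi\chi_J$\\
short gravitino & & $t^3\chi_J$ & $t^2\chi\chi_J+t^4\rho_J$\\
vector & & & $t^2\chi_{J-1}$\\ \hline
\end{tabular}
\caption{Upper spin content of the multiplets, divided by $t^{2E_0}$.}
\label{tab}
\end{table}

\section{Harmonic analysis on the cone}

\subsection{Harmonic sections}

Let $X$ be a compact connected tri-sasakian $7$--manifold with $\mathrm{Ric}=6g$; see \cite{bg} for background. The cone $C=\mathbb R_+\times X$, with metric $\dd r^2+r^2g$, has parallel complex structures $I_1,I_2,I_3$ and holonomy in $Sp(2)$. The vector fields $\xi_i=I_i\,r\partial_r$ generate $SU(2)_R$.

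Let $\rep1,\rep4,\rep5,\rep{10}$ be the complex bundles associated with the $Sp(2)$ representations of these dimensions. Thus $\Lambda^2\rep4=\rep1+\rep5$ and $S^2\rep4=\rep{10}$. Since $\nabla\xi_i=I_i$ lies in $sp(1)$, the generator $\xi_i$ acts on these bundles by $\nabla_{\xi_i}$. Denoting constant $SU(2)_R$ factors by their characters, forms and chiral spinors on $C$ decompose as
\begin{equation}\label{dec}
\Lambda^1\simeq S^-=\chi_{1/2}\,\rep4,\qquad S^+=\chi\,\rep1+\rep5,\qquad \Lambda^2=\chi\,(\rep1+\rep5)+\rep{10}.
\end{equation}
Let $\Delta$ be the Hodge Laplacian on forms and the squared Dirac operator on spinors. It preserves holonomy decompositions, and its action on a summand depends only on the $Sp(2)$ representation. On $\rep1,\rep4,\rep5$ it equals $\nabla^*\nabla$, because these occur in the $(0,j)$--forms of a Ricci-flat K\"ahler manifold.

In a radially parallel orthonormal frame,
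\begin{equation}\label{P}
\Delta=-\partial_r^2-7r^{-1}\partial_r+r^{-2}P
\end{equation}
with $P$ elliptic and self-adjoint on $X$. A section $r^a\sigma$, with $\sigma$ independent of $r$, is said to have \emph{degree} $a$. It is harmonic if and only if $P\sigma=a(a+6)\sigma$. For a bundle $V$ put
\[
\hT_V=\sum_{a\in\mathbb R}t^a\,\mathrm{ch}_{SU(2)_R}\{\text{harmonic sections of $V$ of degree }a\}.
\]
At the double root $a=-3$ we also count the solutions $r^{-3}\log r\,\sigma$. Let $\Theta_V$ be the part of $\hT_V$ with $a>-3$. For $V=\rep1,\rep4,\rep5$ we have $P\ge0$, so
\begin{equation}\label{gap}
\hT_{\rep1},\ \hT_{\rep4},\ \hT_{\rep5}\quad\text{have no terms with }-6<a<0 .
\end{equation}

By a \emph{scalar harmonic} $(d,J)$ we mean an irreducible isospin $J$ multiplet of complex functions on $X$ with Laplace eigenvalue $d(d+6)$, $d\ge0$. Then
\[
\Theta\equiv\Theta_{\rep1}=\sum_{(d,J)}t^d\chi_J .
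\]
Let $h_J$ be the number of harmonics with $d=2J$, and $\gamma_J$ the number with $d=2J+2$.

Fix $I=I_3$ and $\xi=\xi_3$. A section has \emph{charge} $q$ if $\nabla_\xi s=iqs$; it then contributes $w^q$ to a character.

\begin{lemma}\label{bps}
A nonzero harmonic section of $\rep1$, $\rep4$ or $\rep5$ with degree $a\ge0$ and charge $q$ has $a\ge q$. Equality holds exactly when the section is holomorphic.
\end{lemma}
\begin{proof}
Ricci-flatness gives $\Delta=2\bar\partial^*\bar\partial$ on sections of these bundles. Integration by parts yields
\[
2\int_{r\le1}|\bar\partial s|^2=\int_X\mathrm{Re}\langle\nabla_{\partial_r}s+i\nabla_\xi s,s\rangle=(a-q)\int_X|s|^2 .
\]
The apex contributes nothing because $a\ge0$.
\end{proof}
In particular $d\ge2J$, and $h_J$ is the number of independent holomorphic functions of degree $2J$ on $C$.

We next introduce the three series that fix the masses. Normalize the Dirac eigenvalues $\lambda$ on $X$ so that the supersymmetry Killing spinors have $\lambda=7/2$. Friedrich's bound \cite{friedrich} is $|\lambda|\ge7/2$. Define, with $SU(2)_R$ characters as coefficients,
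\[
K_\pm=\sum_{\pm\lambda>0}t^{|\lambda|-7/2}\,\mathrm{ch},\qquad V_p=\sum_{a>-3} t^a\,\mathrm{ch}\qquad(p=1,2).
\]
The second sum runs over coclosed $p$--forms on $X$, harmonic ones included, with Hodge eigenvalue $(a+p)(a+6-p)$. Bochner's bound gives $a\ge1$ in $V_1$. In $V_2$ we have $a\ge-2$, with equality for harmonic forms.

\begin{lemma}\label{sep}
We have
\[
\Theta_{S^\pm}=K_\pm+tK_\mp,\qquad \Theta_{\Lambda^1}=V_1+(t+t^{-1})\Theta-t^{-1},\qquad
\Theta_{\Lambda^2}=V_2+(t+t^{-1})V_1+\Theta-1 .
\]
The only term of $\hT_{\Lambda^2}$ with $-4<a\le-2$ is $b_2(X)\,t^{-2}$, and it belongs to $\hT_{\rep{10}}$.
\end{lemma}
\begin{proof}
This is the usual separation of variables on a cone \cite{cheeger}. An eigenspinor gives a harmonic section of $S^\pm$ of degree $a$ when $(a+\frac72\mp\lambda)(a+\frac52\pm\lambda)=0$. This proves the first formula.

The $p$--form $r^{a+p}(\alpha+r^{-1}\dd r\wedge\eta)$ is harmonic if and only if
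\[
\Delta_X\alpha=(a+p)(a+6-p)\alpha+2\,\dd\eta,\qquad
\Delta_X\eta=(a+p-2)(a+8-p)\eta+2\,\dd^*\alpha .
\]
The Hodge decomposition on $X$ splits this system into three kinds of block.
\begin{itemize}
\item Coclosed $\alpha$ with $\eta=0$ gives $V_p$.
\item A coexact $\eta$ of eigenvalue $(a'+p-1)(a'+7-p)$, with $\alpha\propto\dd\eta$, gives $a=a'\pm1$.
\item Closed $\eta$ with $\alpha=0$ gives $t$ for $p=1$ and, since $b_1=0$, gives $\Theta-1$ for $p=2$.
\end{itemize}
The other roots follow from $a\to-6-a$. Harmonic forms on $X$ are $SU(2)_R$ invariant, so the last claim follows from (\ref{dec}) and (\ref{gap}).
\end{proof}

\subsection{Cohomology of the twistor space}

The twistor space $Z=C/\mathbb C^*$ is a projective orbifold of dimension three, with $\cO(1)$ positive and canonical bundle $\cO(-4)$. For $F=\rep1,\rep4$, let $F_k$ be the sheaf on $Z$ of holomorphic sections of $F$ of degree $k$. Put
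\[
I^F_k=\sum_j(-1)^j\dim H^j(Z,F_k),\qquad \beta_J=\dim H^1(Z,\rep4_{2J-1})\quad(J\ge0).
\]
We use the Kodaira--Akizuki--Nakano theorem, $H^j(Z,\Omega^p_Z(k))=0$ for $k>0$ and $p+j>3$. It holds on orbifolds by the Hodge theory of \cite{baily}. Since $\rep1_k=\cO(k)$, it gives
\begin{equation}\label{I1}
I^{\rep1}_{k}=0\quad(k=-1,-2,-3),\qquad I^{\rep1}_{2J}=h_J\quad(J\ge0).
\end{equation}
The identifications $\Omega^1_C\simeq\rep4\simeq\Omega^3_C$ and contraction with the Euler field give
\[
0\to\Omega^1_Z(k+1)\to\rep4_k\to\cO(k+1)\to0,\qquad
0\to\Omega^3_Z(k+3)\to\rep4_k\to\Omega^2_Z(k+3)\to0 .
\]
By the second sequence, $H^2(\rep4_k)=H^3(\rep4_k)=0$ for $k\ge-1$. In the first, the connecting map $H^0(\cO(k+1))\to H^1(\Omega^1_Z(k+1))$ vanishes for $k\ge0$, since $f$ lifts to $\dd f/(k+1)$. For $k=-1$ it is multiplication by the nonzero Chern class of $\cO(1)$. Using $b_2(X)=h^{1,1}(Z)-1$, we obtain
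\begin{equation}\label{beta}
\beta_0=b_2(X)=-I^{\rep4}_{-1},\qquad \beta_J=\dim H^1(Z,\Omega^1_Z(2J))\quad(J>0).
\end{equation}
By Serre's vanishing theorem only finitely many $\beta_J$ are nonzero.

\subsection{An Euler characteristic identity}

Set $u=t/w$ and $v=tw$.

\begin{lemma}\label{euler}
For $F=\rep1,\rep4$,
\[
\sum_{j=0}^4(-u)^j\,\hT_{\Lambda^j\rep4\otimes F}=(1-uv)\sum_{k\in\mathbb Z}I_k^F\,v^k .
\]
\end{lemma}
\begin{proof}
An $F$--valued $(0,j)$--form is a section of $\Lambda^j\rep4\otimes F$. If this section has degree $a$ and charge $q'$, the form has weights $s=a+j$ and $q=q'-j$ under Lie derivation along $r\partial_r$ and $\xi$. The operator $\bar\partial$ preserves $s$ and $q$. Let $A_{s,q}$ be the $\bar\partial$--complex of polynomials in $\ell=\log r$ whose coefficients are smooth forms of weights $(s,q)$.

\emph{Cohomology of $A_{s,q}$.} Let $\iota$ be contraction with the antiholomorphic Euler field $\frac12(r\partial_r+i\xi)$. Cartan's formula reads
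\[
\bar\partial\iota+\iota\bar\partial=\cL=\tfrac12(s-q+\partial_\ell).
\]
The operator $\cL$ maps $\ker\iota$ onto itself. Consider the subcomplex $A^0=\ker\iota\cap\ker\cL$, and suppose $\bar\partial\alpha\in A^0$. Choose $\eta\in\ker\iota$ with $\cL\eta=\iota\alpha$. Then $\alpha-\bar\partial\eta$ is killed by $\iota$, and hence by $\cL$. So $A_{s,q}/A^0$ is acyclic. Now $A^0=0$ for $s\ne q$, while for $s=q$ it is the Dolbeault complex of $F_q$ on $Z$. Thus $A_{s,q}$ has finite-dimensional cohomology, with Euler characteristic $\delta_{s,q}I^F_q$.

\emph{The Laplacian.} On $(0,j)$--forms and $(1,j)$--forms $\Delta$ commutes with $\bar\partial$. It is therefore a chain map $A_{s,q}\to A_{s-2,q}$. By (\ref{P}) it acts on the coefficient of $r^a$ as
\[
P-a(a+6)-\partial_\ell(\partial_\ell+2a+6).
\]
On polynomials with values orthogonal to $\ker(P-a(a+6))$ this is invertible, since $\partial_\ell$ is locally nilpotent. On polynomials with values in that kernel it is surjective, and its kernel consists of the solutions counted by $\hT$.

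Hence $0\to\ker\Delta\to A_{s,q}\to A_{s-2,q}\to0$ is exact. The finite-dimensional complex $\ker\Delta$ has Euler characteristic $(\delta_{s,q}-\delta_{s-2,q})I^F_q$. Multiply by $t^sw^q$ and sum.
\end{proof}

The left-hand side is built from $SU(2)_R$ characters, while the identity is not symmetric under $w\to w^{-1}$. This gives a second relation, which is the reason why scalars suffice.

\begin{lemma}\label{rec}
For $F=\rep1,\rep4$,
\begin{equation}\label{rec4}
\hT_{\rep4\otimes F}=(t+t^{-1})\chi_{1/2}\,\hT_F-\sum_kI^F_k\,t^{k-1}\chi_{(k+1)/2}.
\end{equation}
Moreover,
\begin{equation}\label{rec5}
\hT_{\rep5}=(t^2+\chi+t^{-2})\,\hT_{\rep1}-\sum_kI^{\rep1}_k\left(t^{k-2}\chi_{k/2}+t^k\chi_{k/2+1}\right).
\end{equation}
\end{lemma}
\begin{proof}
Put $\hat u=u+u^{-1}$ and $\hat v=v+v^{-1}$. Dividing Lemma \ref{euler} by $u^2$ gives
\begin{equation}\label{E2}
(\hat u^2-1)\hT_F-\hat u\,\hT_{\rep4\otimes F}+\hT_{\rep5\otimes F}=(1-uv)u^{-2}\sum_kI^F_kv^k .
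\end{equation}
Subtract the same equation with $u$ and $v$ exchanged, and use
\[
\hat u-\hat v=\frac{(v-u)(1-uv)}{uv},\qquad \hat u+\hat v=(t+t^{-1})\chi_{1/2},\qquad
\frac{v^{k+2}-u^{k+2}}{uv(v-u)}=t^{k-1}\chi_{(k+1)/2}.
\]
The result is $(w-w^{-1})(1-t^2)Y=0$, where $Y$ is the left side of (\ref{rec4}) minus the right side. Each coefficient of $Y$ is a Laurent polynomial in $w$, so the factor $w-w^{-1}$ may be dropped. Thus the coefficient of $t^a$ in $Y$ has period $2$ in $a$.

It remains to show that $Y$ vanishes for $-4<a\le-2$. There $(t+t^{-1})\hT_F$ vanishes by (\ref{gap}). The sum over $k$ reduces to $I^F_{-1}t^{-2}$, because $\chi_{-1/2}=0$. For $F=\rep1$, both this term and $\hT_{\rep4}$ vanish, by (\ref{I1}) and (\ref{gap}). For $F=\rep4$, this term is $-b_2t^{-2}$ by (\ref{beta}), and $\hT_{\rep4\otimes\rep4}$ contributes $b_2t^{-2}$ by Lemma \ref{sep}. So $Y=0$.

For (\ref{rec5}), insert (\ref{rec4}) in (\ref{E2}) with $F=\rep1$. Then use $1+\hat u\hat v=t^2+\chi+t^{-2}$ and
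\[
(1-uv)u^{-2}v^k-\hat u\,t^{k-1}\chi_{(k+1)/2}=-t^{k-2}\chi_{k/2}-t^k\chi_{k/2+1}.\qedhere
\]
\end{proof}

\subsection{Spinors, one-forms and two-forms}

Define
\[
G_0=\sum_Jh_Jt^{2J}\chi_J,\quad G_1=\sum_Jh_Jt^{2J}\chi_{J+1},\quad
G_2=\sum_J\gamma_Jt^{2J}\chi_{J+1},\quad B=\sum_J\beta_Jt^{2J-2}\chi_J .
\]

\begin{proposition}\label{spec}
Every scalar harmonic has $d=2J$ or $d\ge2J+2$, and
\begin{align*}
K_+&=\chi\Theta+t^{-2}(\Theta-G_0),& V_1&=(t+t^{-1})\chi\Theta-t^{-1}(G_0+G_1-1),\\
K_-&=t\Theta+t^{-1}(\chi\Theta-G_1),& V_2&=\chi\left[(t^2+\chi+t^{-2})\Theta-t^{-2}G_0-G_1\right]-G_2+B .
\end{align*}
\end{proposition}
\begin{proof}
Keep the terms with $a>-3$ in Lemma \ref{rec} for $F=\rep1$. By (\ref{gap}) and (\ref{I1}),
\begin{align}
\Theta_{\rep4}&=(t+t^{-1})\chi_{1/2}\Theta-\sum_Jh_Jt^{2J-1}\chi_{J+1/2},\label{T4}\\
\Theta_{\rep5}&=(t^2+\chi+t^{-2})\Theta-t^{-2}G_0-G_1 .\label{T5}
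\end{align}
The subtracted terms in (\ref{T5}) all have the form $t^{2J-2}\chi_J$. A harmonic with $2J<d<2J+2$ would therefore leave $t^{d-2}\chi_J$ uncancelled. This contradicts (\ref{gap}) or Lemma \ref{bps}, and proves the first claim.

Write
\[
L=\chi_{1/2}\Theta_{\rep4}=(t+t^{-1})(1+\chi)\Theta-t^{-1}(G_0+G_1).
\]
By (\ref{dec}) and Lemma \ref{sep},
\[
K_++tK_-=\chi\Theta+\Theta_{\rep5},\qquad K_-+tK_+=L,\qquad V_1=L-(t+t^{-1})\Theta+t^{-1}.
\]
The stated $K_\pm$ and $V_1$ solve these equations. The solution is unique, since $1-t^2$ is invertible on series with exponents bounded below.

By Lemma \ref{bps}, for $k\ge0$ the dimension of $H^0(\rep4_k)$ is the coefficient of $t^kw^k$ in (\ref{T4}). Since $d\ge2J$, this coefficient receives three contributions. The harmonics $(k-1,\frac{k-1}2)$ give one each, and so do the harmonics $(k+1,\frac{k-1}2)$. The harmonics $(k+1,\frac{k+1}2)$ give $2-1$ each. Together with (\ref{beta}) this yields
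\begin{equation}\label{I4}
I^{\rep4}_{2J-1}=h_J-\delta_{J0}+h_{J-1}+\gamma_{J-1}-\beta_J\qquad(J\ge0),
\end{equation}
where $h$ and $\gamma$ vanish for negative index. Equation (\ref{rec4}) with $F=\rep4$ now becomes
\[
\Theta+\Theta_{\rep5}+\Theta_{\rep{10}}=(t+t^{-1})L-t^{-2}(G_0-1)-G_1-G_2+B .
\]
By (\ref{dec}) and Lemma \ref{sep},
\[
V_2=\chi(\Theta+\Theta_{\rep5})+\Theta_{\rep{10}}-(t+t^{-1})V_1-\Theta+1 .
\]
Eliminating $\Theta_{\rep{10}}$ and $V_1$ gives
\[
V_2=\chi\Theta_{\rep5}+\left[(t^2+\chi+t^{-2})\Theta-t^{-2}G_0-G_1-\Theta_{\rep5}\right]-G_2+B .
\]
The bracket vanishes by (\ref{T5}).
\end{proof}

\section{The $X^7$ spectrum}

We use the same two facts about Freund--Rubin vacua as \cite{fgt}. The first is that the one-particle states of linearized supergravity form a sum of the multiplets of Section 2. The second is the list of fields of spin $\ge1$ \cite{univer,dnp}, collected in eqs.~(3.16)--(3.28) of \cite{shadow}. In our normalization it reads:
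\begin{itemize}
\item a scalar eigenfunction gives a spin $2$ field with $E=3+d/2$;
\item an eigenspinor gives a spin $\frac32$ field with $E=\frac32+\frac12|\lambda-\frac32|$;
\item a coclosed one-form with label $a$ gives two vectors, with $E=(a+3)/2$ and $(a+9)/2$;
\item a coclosed two-form with label $a$ gives one vector, with $E=3+a/2$.
\end{itemize}
The total content at these spins is therefore
\begin{equation}\label{content}
\text{spin }2:\ t^6\Theta,\qquad \text{spin }\tfrac32:\ t^5K_++t^8K_-,\qquad
\text{spin }1:\ (t^3+t^9)V_1+t^6V_2 .
\end{equation}

\begin{theorem}\label{main}
Let $X$ be a compact connected tri-sasakian $7$--manifold other than the round sphere. The Kaluza--Klein spectrum on $AdS_4\times X$ consists of exactly the following multiplets.

\noindent{\rm(i)} Each scalar harmonic $(d,J)$ contributes one row of the table below. Starred multiplets are short and the others are long.
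\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|c|}\hline
d>2J+2 & SD(2,\frac{d+3}2,J) & SD(\frac32,\frac d2+3,J) & SD(\frac32,\frac d2,J)\\ \hline
d=2J+2 & SD(2,J+\frac52,J) & SD(\frac32,J+4,J) & SD(\frac32,J+1,J)^*\\ \hline
d=2J>0 & SD(2,J+\frac32,J)^* & SD(\frac32,J+3,J) & SD(1,J,J)^*\\ \hline
d=J=0 & SD(2,\frac32,0)^* & SD(\frac32,3,0) & \\ \hline
\end{array}
\]
{\rm(ii)} For each $J\ge0$ there are in addition $\beta_J$ short vector multiplets $SD(1,J+1,J+1)$.
\end{theorem}

By Obata's theorem $d=1$ occurs only on the round sphere, so $J\ge1$ in the third row. All our constructions commute with the flavor group, that is, the group of automorphisms of the tri-sasakian structure. Hence the multiplets in a row carry the flavor representation of their harmonic.

To prove the theorem we insert Proposition \ref{spec} into (\ref{content}). The result is a sum of one term for each harmonic, plus $t^6B$. We match each term with Table \ref{tab}. As noted in Section 2, such a matching is unique.

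\subsection{Long multiplets}

A harmonic with $d>2J+2$ enters only through $\Theta$. Its contribution, divided by $t^d$, is
\begin{align*}
\text{spin }2:&\quad t^6\chi_J,\\
\text{spin }\tfrac32:&\quad (t^5+t^7)\chi\chi_J+t^9\chi_J+t^3\chi_J,\\
\text{spin }1:&\quad (t^4+t^6\chi+t^8)\chi\chi_J+(t^8+t^{10})\chi\chi_J+(t^2+t^4)\chi\chi_J .
\end{align*}
The first term of each line belongs to a long graviton multiplet with $2E_0=d+3$. The second and third terms are long gravitino multiplets with $2E_0=d+6$ and $2E_0=d$. Nothing is left over. This proves the first row, and shows that every long gravitino multiplet is a shadow, in the sense of \cite{shadow}, of a graviton multiplet.

The scalars give an independent check. The two fields $S$ and $\Sigma$ built on the harmonic have $E=d/2$ and $E=d/2+6$ \cite{shadow}. These are the energies of the Clifford vacuum of the lighter gravitino multiplet and of the highest scalar of the heavier one.

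\subsection{Short multiplets}

A harmonic with $d=2J+2$ also enters $G_2$. This subtracts $t^4\chi_{J+1}$ from the spin $1$ line above. Since $\chi\chi_J-\chi_{J+1}=\rho_J$, the lighter gravitino multiplet becomes short. This is the second row.

A harmonic with $d=2J$ enters $G_0$ and $G_1$. Divided by $t^d$, it contributes
\[
\chi\chi_J\ \text{ to }K_+,\qquad t\chi_J+t^{-1}\rho_J\ \text{ to }K_-,\qquad
t\chi\chi_J+t^{-1}\tau_J\ \text{ to }V_1,\qquad \chi(t^2\chi_J+\rho_J)\ \text{ to }V_2 .
\]
Here the isolated term $t^{-1}$ of $V_1$ is assigned to the constant harmonic. Then (\ref{content}) gives
\begin{align*}
\text{spin }\tfrac32:&\quad \left[t^5\chi\chi_J+t^7\rho_J\right]+t^9\chi_J,\\
\text{spin }1:&\quad \left[t^4\chi\chi_J+t^6\chi\rho_J+t^8\tau_J\right]+(t^8+t^{10})\chi\chi_J+t^2\tau_J .
\end{align*}
The brackets complete the spin $2$ field to a short graviton multiplet. The next terms form a long gravitino multiplet with $E_0=J+3$. The last term is the vector multiplet $SD(1,J,J)$ for $J\ge1$, and it vanishes for $J=0$. These are the last two rows.

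Finally, $t^6B=\sum_J\beta_Jt^{2J+4}\chi_J$ is the content of the multiplets in (ii). This completes the proof of Theorem \ref{main}.\hfill$\square$

\medskip
We call the multiplets in (ii) the \emph{Betti tower}. They are not attached to any single harmonic. They are nevertheless fixed by the scalar spectrum as a whole. Let
\[
H(v)=\sum_Jh_Jv^{2J},\qquad \Gamma(v)=\sum_J\gamma_Jv^{2J+2}
\]
be the generating functions of the short graviton and short gravitino multiplets.

\begin{theorem}\label{hear}
The series $\Gamma(v)$ is a rational function, and its polynomial part is
\[
1+\sum_J\beta_Jv^{2J}.
\]
Consequently, two vacua as in Theorem \ref{main} have the same $Osp(3\vert4)$ spectrum if and only if their spin $2$ fields have the same energies and isospins, with multiplicities. In that case they have the same $b_2$.
\end{theorem}
\begin{proof}
For a sufficiently divisible $m$, the sheaf $\cO(m)$ is a line bundle on the projective variety underlying $Z$, and $F_{k+m}=F_k\otimes\cO(m)$. So $k\mapsto I^F_k$ is polynomial on each residue class modulo $m$, for all $k\in\mathbb Z$.

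For any such function $f$, the series $\sum_{k\ge k_0}f(k)v^k$ is rational, and its expansion at infinity is $-\sum_{k<k_0}f(k)v^k$. Take $F=\rep1$ and $k_0=-3$. By (\ref{I1}), $H(v)=O(v^{-4})$ as $v\to\infty$. Take $F=\rep4$ and $k_0=-1$. Then $R(v)=\sum_{k\ge-1}I^{\rep4}_kv^{k+1}$ is $O(v^{-1})$. Summing (\ref{I4}) gives
\begin{equation}\label{Gam}
\Gamma(v)=1+\sum_J\beta_Jv^{2J}+R(v)-(1+v^2)H(v).
\end{equation}
The last two terms are rational and vanish at infinity, which proves the formula. The spin $2$ fields determine $\Theta$, hence $\Gamma$ and the $\beta_J$. Theorem \ref{main} then determines all multiplets.
\end{proof}

\subsection{Massless multiplets}

Theorem \ref{main} contains the following massless multiplets.
\begin{itemize}
\item One graviton multiplet, from the constant harmonic. Its partner $SD(\frac32,3,0)$ is the universal shadow of \cite{shadow,ck}.
\item $\gamma_0$ gravitino multiplets. The vacuum therefore has $\cN=3+\gamma_0$, where $\gamma_0$ is the number of independent $SU(2)_R$ invariant functions with eigenvalue $16$.
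\item $h_1+b_2(X)$ vector multiplets. The first $h_1$ come from the moment maps of the flavor group, and the others are the Betti multiplets.
\end{itemize}

\section{The $N^{0,1,0}$ and toric spectra}

\subsection{The coset $N^{0,1,0}$}

The scalar harmonics \cite{termonia,fgt} lie in the $SU(3)$ representations $(M_1,M_2)=(k,k+3j)$ with $k,j\ge0$ and, for $j>0$, in their conjugates (cf.~\cite{zhang}). Each integer isospin $j\le J\le k+j$ occurs once, with
\[
(d+3)^2=9+\tfrac83\left(M_1^2+M_2^2+M_1M_2+3M_1+3M_2\right)-4J(J+1).
\]
The right side decreases with $J$. At $J=k+j$ it equals $(2k+4j+3)^2+4j(j-1)$. At $j=0$, $J=k-1$ it equals $(2k+3)^2+8k$. Hence $d=2J$ exactly for $j=0$, $J=k$, and $d=2J+2$ exactly for $j=1$, $J=k+1$.

Part (i) of Theorem \ref{main} then reproduces the three tables of long multiplets and the three short series of \cite{fgt}. Counting dimensions, $\gamma_J=J(J+3)(2J+3)$ for integer $J$. The polynomial part of $\Gamma$ is minus the value of this polynomial at $J=-1$, namely $2$. So $b_2=1$ and there are no massive Betti multiplets, again as in \cite{fgt}.

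\subsection{Toric manifolds}

Let $p_1,\dots,p_n\in\mathbb Z^2$, $n\ge3$, be primitive, pairwise linearly independent vectors that generate $\mathbb Z^2$. They define a homomorphism $U(1)^n\to U(1)^2$, whose kernel $T$ is a torus of rank $n-2$. The tri-sasakian quotient of $S^{4n-1}$ by $T$ is a smooth manifold with $b_2=n-2$ \cite{bgmr}. Put
\[
\|\lambda\|=\sum_i|p_i\cdot\lambda|\quad(\lambda\in\mathbb Z^2),\qquad l_i=\sum_j|\det(p_i,p_j)| .
\]

\begin{theorem}\label{toric}
For these manifolds $\beta_J=\max(0,b_2-J)$ for integer $J$, and $\beta_J=0$ otherwise. Moreover,
\begin{align*}
H(v)&=\frac1{(1-v^2)^2}\sum_{\lambda\in\mathbb Z^2}v^{\|\lambda\|},\\
\Gamma(v)&=1+\sum_{J=0}^{b_2-1}(b_2-J)\,v^{2J}+(1+v^2)H(v)-\frac1{1-v^2}\sum_{i=1}^n\frac{1+v^{l_i}}{1-v^{l_i}} .
\end{align*}
\end{theorem}

The formula for $H$ is the familiar count of holomorphic functions on these cones (see \cite{ghp}).

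\begin{proof}
Let $Q_i\in\mathbb Z^n/\mathbb Z^2$ be the $T$--weight of the coordinate $z_i$, and $-Q_i$ that of its partner $\tilde z_i$. Put $\mu=\sum_iQ_iz_i\tilde z_i$ and $S=\mathbb C[z,\tilde z]/(\mu)$. The equation $\mu=0$ is solved by $z_i\tilde z_i=p_i\cdot x$ with $x\in\mathbb C^2$.

The ring $\mathbb C[z,\tilde z]$ is free over $\mathbb C[z_i\tilde z_i]$ on the monomials
\[
m_e=\prod_iz_i^{\max(e_i,0)}\tilde z_i^{\max(-e_i,0)},\qquad e\in\mathbb Z^n .
\]
Hence $\mu$ is a regular sequence, and the weight space $S_Q$ is the free $\mathbb C[x]$--module on the $m_e$ with $e$ in the class $Q$. For $Q=0$ these have $e_i=p_i\cdot\lambda$, which gives $H$. The cone $C$ is $\mathrm{Spec}\,S_0$ without its apex.

\emph{Reduction to a cokernel.} The holomorphic tangent bundle $T_C\simeq\rep4$ is the middle cohomology of the complex of bundles on $C$ associated with
\begin{equation}\label{monad}
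\mathfrak t_{\mathbb C}\otimes S_0\longrightarrow\bigoplus_i\left(S_{Q_i}\oplus S_{-Q_i}\right)\stackrel{\dd\mu}{\longrightarrow}\mathfrak t_{\mathbb C}^*\otimes S_0 .
\end{equation}
On $C$ the first map is injective and the second is surjective, because $T$ acts freely.

We use Stanley's criterion \cite{stanley}. It states that the weight $Q$ part of a polynomial ring with a torus action is Cohen--Macaulay if $Q$ is a linear combination of the weights of the variables with coefficients in $(-1,0]$. Our weights come in opposite pairs, so it suffices to write $Q=\sum_jc_jQ_j$ with $|c_j|<1$. This is trivial for $Q=0$. For $Q=\pm Q_i$ take $c_j=\pm(\delta_{ij}-\epsilon\,p_j\cdot\lambda)$, with $p_i\cdot\lambda>0$ and $\epsilon>0$ small.

Dividing by the regular sequence $\mu$, we find that all modules in (\ref{monad}) have depth $4$ at the apex. Each is therefore the space of sections of its bundle on $C$, and these bundles have $H^1=H^2=0$. It follows that $H^0(C,T_C)$ is the middle cohomology of (\ref{monad}), and that $H^1(C,T_C)=\mathrm{coker}\,\dd\mu$. The number $\beta_J$ is the dimension of this cokernel in polynomial degree $2J$.

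\emph{The cokernel.} The image of $\dd\mu$ is $\sum_iQ_i\otimes(z_iS_{-Q_i}+\tilde z_iS_{Q_i})$, and it is graded by $\lambda$. If $\lambda\ne0$, then $p_i\cdot\lambda\ne0$ for at least $n-1$ values of $i$. For each of them the monomial $m_e$ is divisible by $z_i$ or $\tilde z_i$. Any $n-1$ of the $Q_i$ span $\mathfrak t^*$, so this sector contributes nothing.

For $\lambda=0$, the cokernel is $\bigoplus_i\mathbb C[x]/(p_i\cdot x)$ modulo the elements $(p_i\cdot g)_i$ with $g\in\mathbb C[x]^2$. In $x$--degree $J$ the direct sum has dimension $n$. On the line $p_i\cdot x=0$, the quantity $p_i\cdot g$ is determined by the value of $x_2g_1-x_1g_2$, which is an arbitrary binary form of degree $J+1$. Evaluation of such forms at $n$ distinct points of $\mathbb P^1$ has rank $\min(n,J+2)$. Hence $\beta_J=\max(0,n-2-J)$, and half-integer $J$ does not occur.

\emph{The gravitino series.} For an integer $e$, the sum $v^{|e+1|}+v^{|e-1|}$ equals $(v+v^{-1})v^{|e|}$ if $e\neq0$, and $2v$ if $e=0$. Also $\sum_{\lambda\perp p_i}v^{\|\lambda\|}=(1+v^{l_i})/(1-v^{l_i})$. The Hilbert series $M$ of the middle term of (\ref{monad}) therefore obeys
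\[
vM=n(1+v^2)H-\frac1{1-v^2}\sum_i\frac{1+v^{l_i}}{1-v^{l_i}} .
\]
The alternating sum over (\ref{monad}) gives $R=vM-(n-2)(1+v^2)H$. Now use (\ref{Gam}).
\end{proof}

For $p=(1,0),(0,1),(1,1)$, which is $N^{0,1,0}$, the theorem gives $\Gamma=20v^4+70v^6+\cdots$. This agrees with the values $\gamma_1=20$ and $\gamma_2=70$ found above from harmonic analysis. The value $\beta_1=b_2-1$ agrees with van Coevering's count of Sasaki--Einstein deformations of these manifolds \cite{vc}. Eager and Schmude \cite{es} asked whether their Betti cohomology group can contain charged modes. By (\ref{beta}), Theorem \ref{toric} determines these modes on every manifold of the family, and they are present exactly when $b_2\ge2$.

\section{Conclusive Remarks}

The pattern found in \cite{fgt}, a graviton multiplet flanked by two gravitino multiplets at energies shifted by $\pm\frac32$, does not depend on the coset structure of $N^{0,1,0}$. It holds on every tri-sasakian manifold, and a generic harmonic carries $(128+64+64)(2J+1)$ spin and isospin states, one copy of the $256$ states of $D=11$ supergravity.

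What $N^{0,1,0}$ does not show is the massive part of the Betti tower. Each $SD(1,J,J)$ contains one $\cN=2$ hypermultiplet \cite{fgt}. The dual theory must therefore have $h_J+\beta_{J-1}$ single-trace chiral primaries of dimension $J$. In the toric case it has $b_2+1-J$ of them beyond the holomorphic functions, for each integer $1\le J\le b_2$.

Our results concern linearized supergravity on smooth manifolds, and do not include wrapped branes or modes localized at orbifold singularities. On an inhomogeneous $X^7$ we do not compute the generic eigenvalues $d(d+6)$ themselves. By Theorems \ref{main} and \ref{hear}, that scalar eigenvalue problem is all that remains of the Kaluza--Klein spectrum.

\end{document}
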